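\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\NN}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal speed of convergence for rare events of the Manneville-Pomeau map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas, Freitas, Todd and Vaienti proved that the visits of a Manneville-Pomeau map to small balls around $\z\ne0$ are asymptotically compound Poisson if $\z$ is periodic, and Poisson otherwise. We determine the order of the error, in total variation, for every $\z\in[0,1]$ and every parameter $\alpha\in(0,1)$. Over $n$ iterates it is $n^{\alpha-1}$ at the indifferent fixed point and its preimages. At the other periodic points it is $n^{1-1/\alpha}$ if $\alpha>1/2$ and $n^{-1}\log n$ if $\alpha\le1/2$. At the remaining points it is comparable to the periodic rate plus two geometric quantities attached to the ball, which we estimate almost everywhere. We also compute first corrections to the Extreme Value Law, and prove a compound Poisson approximation that is uniform over all intervals, with the optimal exponent $1-\alpha$. The proofs combine operator renewal theory with an exact identity for the error.
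\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a map preserving a probability measure $\mu$, and let $\varphi$ be a decreasing function of the distance to a point $\z$. The observations $X_i=\varphi\circ f^i$ form a stationary process, and $X_i$ exceeds a high level $u_n$ exactly when the orbit is in a small ball $U_n$ around $\z$ at time $i$. An \emph{Extreme Value Law} (EVL) describes the limit of $\mu(M_n\le u_n)$, where
$$M_n=\max\{X_0,\dots,X_{n-1}\}.$$
The \emph{Rare Events Point Process} (REPP) records all the exceedances. For many expanding systems there are only two possible limits. Exceedances are isolated and Poisson distributed when $\z$ is not periodic, and they come in clusters of geometric size when it is.

We consider the \emph{Manneville-Pomeau} (MP) map, in the form introduced in \cite{LSV99}:
$$f(x)=\begin{cases}x(1+2^\alpha x^\alpha)&\text{for }x\in[0,1/2),\\ 2x-1&\text{for }x\in[1/2,1],\end{cases}\qquad \alpha\in(0,1).$$
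It has an ergodic absolutely continuous invariant probability measure $\mu$, with density $h$. Freitas, Freitas, Todd and Vaienti \cite{FFTV16} proved the above dichotomy for this map at every $\z\in(0,1]$. At $\z=0$ they obtained an EVL, with adjusted levels, for $\alpha<\sqrt5-2$, and Zweim\"uller \cite{Z19} extended it to all $\alpha\in(0,1)$.

These results give no speed of convergence. In this paper we find the speed at every point and for every $\alpha$, with matching upper and lower bounds. Throughout, we write
$$\beta=\frac1\alpha,\qquad Y=[1/2,1],\qquad \omega_n=\begin{cases}n^{1-1/\alpha}&\text{if }\alpha>1/2,\\ n^{-1}\log n&\text{if }\alpha\le1/2.\end{cases}$$
Note that $1/n=o(\omega_n)$ and $\omega_n=o(n^{\alpha-1})$. We denote by $\mu_A$ the conditional measure on $A$. We write $a_n\asymp b_n$ if the ratio is bounded away from $0$ and $\infty$ for large $n$, and $a_n\sim b_n$ if it tends to $1$.

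\subsection{Point process of clusters}\label{ss:clusters}
Let $U=U_n$ be the ball in $[0,1]$ with centre $\z$ and radius $r=r_n\to0$. We usually drop the index $n$. We define a set $E$, whose visits announce the clusters, and a function $\xi$ that gives their sizes.
\begin{itemize}
\item If $\z$ is not periodic, then $E=U$ and $\xi=\I_U$.
\item If $\z$ has prime period $p$ (the case $\z=0$ included), then $E=f^{-p}U\sm U$. We put $\xi=0$ off $E$, and $\xi(x)=\max\{k: f^px,f^{2p}x,\dots,f^{kp}x\in U\}$ on $E$.
\end{itemize}
The levels are chosen so that
\begin{equation}\label{eq:un}
\tau_n:=n\mu(E)\to\tau\in(0,\infty).
\end{equation}
For $\z\neq0$ this is the usual normalisation, up to a factor equal to the extremal index. For $\z=0$ it is the adjusted normalisation of \cite{FFTV16}. In all cases $r_n\asymp1/n$.

Our object of study is the total variation distance
$$\Delta_n=d_{TV}\big((\xi,\xi\circ f,\dots,\xi\circ f^{n-1}),\ (\xi^*_0,\dots,\xi^*_{n-1})\big),$$
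where the $\xi_j^*$ are independent copies of $\xi$ under $\mu$.

Two geometric quantities will appear. For an interval $U$ and almost every $x\in U$, let $\sigma_U(x)$ be the least $t\ge0$ such that $f^t$ maps some subinterval of $U$ containing $x$ homeomorphically onto $Y$, up to endpoints. Set
$$T(U)=\int\sigma_U\,d\mu_U,\qquad S(U)=\sum_{t\ge1}\mu_U\big(\{\sigma_U>t\}\cap f^{-t}U\big).$$
Thus $T(U)$ is the mean time that $U$ needs to grow to full size, and $S(U)$ is the mean number of returns to $U$ before that time.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and $\z\in[0,1]$, and assume \eqref{eq:un}.
\begin{enumerate}
\item[(a)] If $\z$ is $0$ or a preimage of $0$, then $\Delta_n\asymp n^{\alpha-1}$.
\item[(b)] If $\z\ne0$ is periodic, then $\Delta_n\asymp\omega_n$.
\item[(c)] If $\z$ is not periodic, then $\Delta_n\to0$ and
$$\Delta_n\asymp\omega_n+\frac{T(U_n)}n+S(U_n).$$
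\item[(d)] The following holds for almost every $\z$. If $\alpha>1/2$, then $\Delta_n\asymp n^{1-1/\alpha}$. If $\alpha\le1/2$, then the bound $\Delta_n=O(n^{-1}(\log n)^{1+\eta})$ is true for every $\eta>0$ and false for $\eta=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the dichotomy of \cite{FFTV16}. At a periodic point $\z\ne0$, put $\theta=1-1/Df^p(\z)$. By \eqref{eq:geo} below, the cluster sizes are within $O(1/n)$ of the geometric law $\theta(1-\theta)^{k-1}$. The probability that a cluster straddles a given time is $O(1/n)$, and so is the cost of replacing binomial laws by Poisson laws. Hence, for every $\z\ne0$, the numbers of exceedances in a fixed number of subintervals of $[0,n)$ are within $O(\Delta_n)$ of the corresponding Poisson or compound Poisson law.
\end{remark}

Next we identify the leading error term in the EVL. Let $c_\alpha=\frac14h(\frac12)\alpha^{-\beta}/(\beta-1)$.

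\begin{theorem}\label{thm:second}
Assume \eqref{eq:un} and write $\mu(M_n\le u_n)=\e^{-\tau_n}(1+\mathcal E_n)$.
\begin{enumerate}
\item[(a)] If $\z=0$, then $\mathcal E_n\sim-(1+\tau/\alpha)\,\mu(U_n)$, and $\mu(U_n)\asymp n^{\alpha-1}$.
\item[(b)] If $f^j\z=1/2$ for some $j\ge0$, then
$$\mathcal E_n\sim-\frac{\tau^2}{2\alpha(1-\alpha)}\,\frac{(4Df^j(\z)\,r_n)^{-\alpha}}n.$$
\item[(c)] If $\alpha>1/2$, then for every periodic $\z\ne0$, and for almost every $\z$,
$$\mathcal E_n\sim c_\alpha\tau^2\,n^{1-\beta}\int_0^1(1-s)s^{1-\beta}\e^{\tau s}\,ds.$$
\item[(d)] If $\alpha\le1/2$ and $\z\neq0$ has prime period $p$, then
$$\mathcal E_n=\tau^2\Big(c_\alpha\I_{\{\alpha=1/2\}}-\frac p{\log Df^p(\z)}+o(1)\Big)\frac{\log n}n.$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:slow}
No single rate is valid at all non-periodic points. Fix $n\mu(U_n)=\tau$ and any positive sequence $\delta_n\to0$. The distance between $(\I_U\circ f^j)_{j<n}$ and independent copies of $\I_U$ is continuous in $\z$. At a periodic point its lower limit is at least $\e^{-\theta\tau}-\e^{-\tau}>0$. Periodic points are dense, so by Baire's theorem the points with $\Delta_n>\delta_n$ for infinitely many $n$ form a residual set.
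\end{remark}

A uniform rate is restored if the law of the clusters is allowed to depend on the target. Let $\psi_0,\psi_1$ be the left and right inverse branches of $f$. For an interval $U$ put $\lambda(U)=\mu(U\sm\psi_0U)$. This is $\mu(U)$, except when $U$ is long enough for an orbit to take consecutive steps in it under the left branch.

\begin{theorem}\label{thm:unif}
For all $\alpha\in(0,1)$ and $\tau>0$ there is $C$ with the following property. Let $U\subset[0,1]$ be any non-degenerate interval, let $\lambda=\lambda(U)$ and let $n\le\tau/\lambda$. There are i.i.d.\ random finite sets $\K_j\subset\N_0$, each either empty or containing $0$, with $\p(\K_0\ne\emptyset)\le\lambda$ and $\E\max(\K_0\cup\{0\})\le C\lambda^{1-\alpha}$, such that
$$d_{TV}\Big(\{0\le j<n:f^jx\in U\},\ [0,n)\cap\bigcup_{j\ge0}(j+\K_j)\Big)\le C\lambda^{1-\alpha}.$$
Here $x$ has law $\mu$. The bound on the distance cannot be replaced by $o(\lambda^{1-\alpha})$.
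\end{theorem}

In particular, the centres of the targets may move with $n$, and they may approach $0$.

\subsection{Comments on history and strategy}
The limit laws themselves are known. Besides \cite{FFTV16,Z19}, see \cite{BF23} for doubly intermittent maps and \cite{B24} for $\alpha\ge1$. Compound Poisson limits with heavy-tailed clusters at $0$ appear in \cite{W26}.

The closest quantitative results are upper bounds at typical points. For the MP map, Hirata, Saussol and Vaienti \cite{HSV99} treated cylinders around almost every point, with errors that are powers of their measure. Rates for balls around typical points of non-uniformly hyperbolic systems are given in \cite{CC13,HN15,SB21}, and in \cite{BS22}, which covers intermittent maps. For uniformly expanding systems and mixing processes, sharper error terms are in \cite{AV08,K12,FFT15}. For the MP map we know of no earlier matching lower bounds, second order terms, or estimates uniform over all intervals.

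In Section~\ref{sec:identity} we replace the variables by independent ones, one at a time. This is Lindeberg's device, used for visits by Chazottes and Collet \cite{CC13}, and it is related to the approach of \cite{HSV99}. We then telescope a second time. The result is an identity, in the spirit of \cite{AGG89}, in which the error is expressed through the transfer operator applied to the target and evaluated on the target. Since it is an identity, it also gives lower bounds.

In Section~\ref{sec:MP} we evaluate it with the renewal theorem of Sarig and Gou\"ezel \cite{S02,G04}. Renewal theory was applied to small intervals, for a different purpose, in \cite{G07}. The use of the entrance set at $0$ follows \cite{Z19}. Sections~\ref{sec:special} and~\ref{sec:nonper} prove Theorems~\ref{thm:main} and~\ref{thm:second}, and Section~\ref{sec:unif} proves Theorem~\ref{thm:unif}.

\section{Comparison with independent processes}\label{sec:identity}

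In this section $f$ is any map preserving a probability measure $\mu$. Its transfer operator $L$ is defined by $\int L\phi\cdot\phi'\,d\mu=\int\phi\cdot\phi'\circ f\,d\mu$. Let $\xi$ be a measurable function with values in a countable set $\Sigma$ that has a distinguished element $0$. Put $\xi_j=\xi\circ f^j$, $E=\{\xi\ne0\}$ and $A_c=\{\xi=c\}$, and define $\xi^*_j$ and $\Delta_n$ as above. For a measurable set $A$ let
$$\Gamma_n(A)=\sum_{t=1}^n\int_E|L^t\I_A-\mu(A)|\,d\mu.$$
Given a bounded $G:\Sigma^n\to\mathbb R$ and integers $i\ge0$, $t\ge1$ with $i+t<n$, set
\begin{align*}
G_{i,t}(c,c',x)&=\E\,G\big(\xi_0^*,\dots,\xi_{i-1}^*,\,c,\,0^{t-1},\,c',\,\xi_1(x),\dots,\xi_{n-1-i-t}(x)\big),\\
D^c_{i,t}(x)&=G_{i,t}(c,\xi(x),x)-G_{i,t}(0,\xi(x),x)-G_{i,t}(c,0,x)+G_{i,t}(0,0,x).
\end{align*}
Here $0^{t-1}$ is a string of $t-1$ zeros, and the expectation is over the $\xi_j^*$.

\begin{proposition}\label{prop:id}
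For $k\le n$ and $\Phi:\Sigma^k\to[0,1]$ we have
\begin{equation}\label{eq:cov}
\Big|\int(\I_A-\mu(A))\,\Phi(\xi_1,\dots,\xi_k)\,d\mu\Big|\le\Gamma_n(A).
\end{equation}
For bounded $G$ we have
\begin{equation}\label{eq:id}
\E\,G(\xi_0,\dots,\xi_{n-1})-\E\,G(\xi^*_0,\dots,\xi^*_{n-1})=\sum_{i+t<n}\ \sum_{c\ne0}\int_ED^c_{i,t}\,\big(L^t\I_{A_c}-\mu(A_c)\big)\,d\mu.
\end{equation}
In particular, $\Delta_n\le2n\sum_{c\ne0}\Gamma_n(A_c)$.
\end{proposition}

\begin{proof}
For a bounded $\Phi$ put
$$\Phi_t=\Phi(0^{t-1},\xi_0,\xi_1,\dots,\xi_{k-t})-\Phi(0^{t-1},0,\xi_1,\dots,\xi_{k-t}).$$
This function vanishes off $E$, and $\Phi(\xi_1,\dots,\xi_k)=\Phi(0^k)+\sum_{t=1}^k\Phi_t\circ f^t$. Therefore
\begin{equation}\label{eq:tel}
\int(\I_A-\mu(A))\,\Phi(\xi_1,\dots,\xi_k)\,d\mu=\sum_{t=1}^k\int_E\Phi_t\,\big(L^t\I_A-\mu(A)\big)\,d\mu,
\end{equation}
which gives \eqref{eq:cov}.

Take the $\xi_j^*$ independent of the $\xi_j$, and let $H_i=\E\,G(\xi^*_0,\dots,\xi^*_{i-1},\xi_i,\dots,\xi_{n-1})$. The left side of \eqref{eq:id} is $H_0-H_n$. By stationarity,
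$$H_i-H_{i+1}=\sum_{c\ne0}\int(\I_{A_c}-\mu(A_c))\,\Phi^{c,i}(\xi_1,\dots,\xi_{n-1-i})\,d\mu,$$
where $\Phi^{c,i}(z)=\E[G(\xi_0^*,\dots,\xi_{i-1}^*,c,z)-G(\xi_0^*,\dots,\xi_{i-1}^*,0,z)]$. Apply \eqref{eq:tel} and sum over $i$ to get \eqref{eq:id}. Finally, $|D^c_{i,t}|\le2$ when $G$ is an indicator function.
\end{proof}

\section{Application to the Manneville-Pomeau map}\label{sec:MP}

From now on $f$ is the MP map, and sets are identified up to null sets. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Cylinders and distortion}
We code orbits by $0$ on $[0,1/2)$ and by $1$ on $Y$. For a word $w$ of length $|w|$, let $[w]$ be its cylinder and $\psi_w$ the inverse branch of $f^{|w|}$ onto $[w]$. Put
$$h_w=(h\circ\psi_w)\,\psi_w',\qquad g_w=h_w/h=L^{|w|}\I_{[w]}.$$
A \emph{block} is a cylinder of the form $[w1]$. Its \emph{order} is the number of ones in $w1$. Let $0\le t_1(x)<t_2(x)<\cdots$ be the times at which the orbit of $x$ is in $Y$, and let $W_m(x)$ be the block of order $m$ containing $x$. We call $[t_m,t_{m+1})$ the $m$-th \emph{excursion}. We write $\rho=t_1$ and $R(x)=\min\{t\ge1:f^tx\in Y\}$.

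Let $x_k=\psi_0^k(1)$, so that $[0^k1]$ has endpoints $x_{k+1}$ and $x_k$. Since $x_{k+1}^{-\alpha}-x_k^{-\alpha}\to\alpha2^\alpha$, we have $x_k\sim\frac12(\alpha k)^{-\beta}$ and $x_k-x_{k+1}\asymp k^{-\beta-1}$.

By \cite{LSV99}, $h$ is positive and non-increasing, and $x^{1+\alpha}h(x)$ is non-decreasing. In particular $h$ is continuous on $(0,1]$. By invariance,
\begin{equation}\label{eq:tail}
\mu([0^k1])=\mu([10^k])=\mu(Y\cap\{R>k\})\sim\tfrac14h(\tfrac12)(\alpha k)^{-\beta}.
\end{equation}

\begin{lemma}\label{lem:dist}
The following hold for all words $w$, with $C$ depending only on $\alpha$.
\begin{enumerate}
\item[(a)] The functions $\psi_w'$ and $h_w$ are non-increasing. Each $\phi\in\{\psi_w',h_w,g_w\}$ satisfies $|\log\phi(x)-\log\phi(y)|\le2|\log x-\log y|$.
\item[(b)] $\mu([w1])\le\frac12\mu([w])$ and $\Leb[w1]\le\frac12\Leb[w]$.
\item[(c)] $\int_{[w1]}\phi\circ f^{|w|}\,d\mu\le C\mu([w1])\int_Y\phi\,d\mu$ for all $\phi\ge0$.
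\item[(d)] $\Leb[w]\le x_{|w|}$ and $\mu([w1])\le C(|w|+1)^{-\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the positive non-increasing functions $\phi$ for which $x^{1+\alpha}\phi$ is non-decreasing. This class contains $1$ and $h$. It is preserved by $\phi\mapsto(\phi\circ\psi_i)\psi_i'$, because $\psi_i$ is concave and $(f(y)/y)^{1+\alpha}/f'(y)$ increases on each branch. This gives (a), and (b) and (c) follow from it.

Since $\psi_0$ is concave and $\psi_0(y)\ge y/2$, both inverse branches send an interval of length $y$ to one of length at most $\psi_0(y)$. So $\Leb[w]\le x_{|w|}$. If $w1=0^k1w'$, then (c) and \eqref{eq:tail} give $\mu([w1])\le C(k+1)^{-\beta}(|w|-k+1)^{-\beta}$, which proves (d).
\end{proof}

By (b) and (d), for every point $e$ and every $s\ge0$,
\begin{equation}\label{eq:blocks}
\sum_m\mu(W_m(e))\le2\mu(W_1(e)),\qquad \sum_{m:\,t_m(e)\ge s}\mu(W_m(e))\le C(s+1)^{-\beta}.
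\end{equation}

\subsection{The renewal estimate}
Let $v_s=\sum_{k>s}\mu(Y\cap\{R>k\})$. This sequence decreases, and $v_s\sim c_\alpha s^{1-\beta}$. We use the following consequence of \cite[Theorem 1.1]{G04}. If $\phi$ is Lipschitz on $Y$ and zero elsewhere, then
\begin{equation}\label{eq:G}
\sup_Y\Big|L^s\phi-(1+v_s)\int\phi\,d\mu\Big|\le\epsilon_s\|\phi\|_{\mathrm{Lip}(Y)},\qquad
\epsilon_s=\begin{cases}O(s^{-\beta})&\text{if }\beta>2,\\O(s^{-2}\log s)&\text{if }\beta=2,\\O(s^{2-2\beta})&\text{if }\beta<2.\end{cases}
\end{equation}
That theorem is applied to the operators $\phi\mapsto L^k(\phi\I_{\{R=k\}})$, whose norms are $O(k^{-\beta-1})$. Its spectral gap and aperiodicity hypotheses hold because the first return map to $Y$ has full branches, slope at least $2$, bounded distortion and a branch with $R=1$. See \cite[Sections 6 and 7]{G04}. Note that
$$\sum_{s\le n}v_s\le Cn\omega_n,\qquad\sum_{s\le n}\epsilon_s=o(n\omega_n).$$

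\begin{lemma}\label{lem:ren}
For a block $W=[w1]$ and $s\ge0$, let $\phi_s=L^{|w|+s}\I_W/\mu(W)$. Uniformly in $W$ and $n\ge2$,
\begin{enumerate}
\item[(a)] $\phi_s\le C$ and $\sum_{s=0}^n|\phi_s(y)-1|\le C(n\omega_n+\rho(y))$ for all $y\in(0,1)$;
\item[(b)] $\sum_{s=0}^n\sup_{[\delta,1]}|\phi_s-1-v_s|=o(n\omega_n)$ as $n\to\infty$, for each fixed $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dist}(a), $\phi_0=\I_Yg_w/\mu(W)$ has Lipschitz norm at most $C$ on $Y$. Its integral is $1$. Hence $\phi_s\le C$ everywhere, and \eqref{eq:G} applies. Decomposing according to the last visit to $Y$, we have for $s\ge1$
\begin{equation}\label{eq:last}
\phi_s(y)=\sum_{k=1}^sg_{10^{k-1}}(y)\,\phi_{s-k}(\psi_{10^{k-1}}y),\qquad\text{where }\psi_{10^{k-1}}y\in Y.
\end{equation}
For $y\in[0^j1]$, Lemma~\ref{lem:dist}(a) gives $g_{0^s}(y)\asymp\mu([0^{s+j}1])/\mu([0^j1])$. So the weights satisfy
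\begin{equation}\label{eq:age}
\sum_{k>s}g_{10^{k-1}}=g_{0^s}\le C\Big(\frac{\rho+1}{s+\rho+1}\Big)^\beta\qquad(s\ge0),
\end{equation}
and their total is $1$. It follows that
$$|\phi_s(y)-1|\le C\sum_{k\le s}g_{10^{k-1}}(y)(v_{s-k}+\epsilon_{s-k})+Cg_{0^s}(y).$$
Summing over $s$ proves (a).

On $[\delta,1]$ we have $g_{10^{k-1}}\le C_\delta k^{-\beta-1}$. So there \eqref{eq:last} gives
$$|\phi_s-1-v_s|\le C_\delta\sum_{k\le s}k^{-\beta-1}(\epsilon_{s-k}+v_{s-k}-v_s)+C_\delta(s+1)^{-\beta}.$$
Since $\sum_{s\ge k}(v_{s-k}-v_s)=\sum_{j<k}v_j\le Ck$, the sum over $s\le n$ is $O(1+\sum_{s\le n}\epsilon_s)$.
\end{proof}

\subsection{The upper bound}
Let $\xi$ and $E$ be as in Section~\ref{sec:identity}, and let $\eps=\mu(E)$. Suppose that $E$ is partitioned into blocks $W=[w1]$ on each of which $\xi$ is constant. We call the function $\sigma$ that equals $|w|$ on $W$ an \emph{admissible time}, and we set
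$$T=\int\sigma\,d\mu_E,\qquad S=\sum_{t\ge1}\mu_E\big(\{\sigma>t\}\cap f^{-t}E\big).$$
For an interval $U$, the function $\sigma_U$ comes from the partition of $U$ into maximal blocks. So it is the smallest admissible time for $\I_U$.

\begin{proposition}\label{prop:upper}
For any admissible time and any $n\ge2$, with $C$ depending only on $\alpha$,
$$\sum_{c\ne0}\Gamma_n(A_c)\le C\eps\,(\eps n\omega_n+\eps T+S),\qquad \Delta_n\le Cn\eps\,(\eps n\omega_n+\eps T+S).$$
\end{proposition}

\begin{proof}
Let $W=[w1]$ be any block. Use the triangle inequality for $t<|w|$, and Lemma~\ref{lem:ren}(a) for $t\ge|w|$. This gives
\begin{equation}\label{eq:oneblock}
\Gamma_n(W)\le\sum_{1\le t<|w|}\mu(W\cap f^{-t}E)+\eps\mu(W)\min\{|w|,n\}+C\mu(W)\Big(\eps n\omega_n+\int_E\rho\,d\mu\Big).
\end{equation}
Sum over the blocks of the partition, note that $\rho\le\sigma$ on $E$, and apply Proposition~\ref{prop:id}.
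\end{proof}

\subsection{The second order term}
Suppose now that $E=E_n\subset[\delta,1]$ for a fixed $\delta>0$, and that \eqref{eq:un} holds. Summing Lemma~\ref{lem:ren}(b) over the blocks gives, on $[\delta,1]$,
\begin{equation}\label{eq:abd}
L^t\I_E-\eps=a_t+b_t+d_t.
\end{equation}
Here the constants $a_t$ and the functions $b_t\ge0$ are
$$a_t=\eps\int_{\{\sigma\le t\}}v_{t-\sigma}\,d\mu_E-\eps\,\mu_E(\sigma>t),\qquad b_t=L^t\I_{E\cap\{\sigma>t\}},$$
and we have
\begin{equation}\label{eq:abd2}
\sum_{t=1}^n|a_t|\le C\Big(\omega_n+\frac Tn\Big),\qquad\sum_{t\ge1}\int b_t\,d\mu_E=S,\qquad\sum_{t=1}^n\sup_{[\delta,1]}|d_t|=o(\omega_n).
\end{equation}

Let $\NN_k$ be the event that $E$ is not visited at times $0,\dots,k-1$. Let $\chi(s)=\max\{1-s,0\}\e^{\tau s}$ and $\Psi_n=\sum_{s\ge0}\chi(s/n)v_s$. Then
\begin{equation}\label{eq:Psi}
\Psi_n\sim c_\alpha n^{2-\beta}\int_0^1\chi(s)s^{1-\beta}ds\ \ (\beta<2),\qquad\Psi_n\sim c_\alpha\log n\ \ (\beta=2),\qquad\Psi_n=O(1)\ \ (\beta>2).
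\end{equation}

\begin{proposition}\label{prop:exp}
Assume that $T=o(n)$, $S=o(\omega_n+T/n)$ and $\int\sigma\min\{1,\sigma/n\}\,d\mu_E=o(T+n\omega_n)$. Then
$$\mu(\NN_n)=\e^{-\tau_n}\Big(1+\frac{\tau^2}n(\Psi_n-T)\Big)+o\Big(\omega_n+\frac Tn\Big).$$
\end{proposition}

\begin{proof}
Apply \eqref{eq:id} with $\I_E$ in place of $\xi$, and with $G$ the indicator of the zero sequence:
$$\mu(\NN_n)-(1-\eps)^n=\sum_{i+t<n}(1-\eps)^i\int_{E\cap f^{-1}\NN_{n-1-i-t}}(a_t+b_t+d_t)\,d\mu.$$
By \eqref{eq:abd2}, the terms $b_t$ and $d_t$ contribute $O(S)+o(\omega_n)$. By \eqref{eq:cov} and Proposition~\ref{prop:upper}, we have $\mu_E(f^{-1}\NN_k)=(1-\eps)^k+o(1)$ uniformly in $k\le n$. So the terms $a_t$ contribute
$$\eps\sum_{t=1}^{n-1}(n-t)\big((1-\eps)^{n-1-t}+o(1)\big)a_t=\tau\e^{-\tau}\sum_{t\ge1}\chi(t/n)a_t+o(\omega_n+T/n).$$
The function $\chi$ is bounded and Lipschitz on $[0,\infty)$, and $\chi(0)=1$. Hence
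\begin{align*}
\int\sum_{s\ge0}\chi\Big(\frac{s+\sigma}n\Big)v_s\,d\mu_E&=\Psi_n+O\Big(n\omega_n\frac Tn\Big),\\
\sum_{t\ge0}\chi(t/n)\,\mu_E(\sigma>t)&=T+O\Big(\int\sigma\min\{1,\sigma/n\}\,d\mu_E\Big).
\end{align*}
Thus $\sum_{t\ge1}\chi(t/n)a_t=\eps(\Psi_n-T)+o(\omega_n+T/n)$. To finish, use $(1-\eps)^n=\e^{-\tau_n}+O(1/n)$.
\end{proof}

We also record an elementary lower bound. Suppose that $\mu(E\cap f^{-t}E)=0$ for all $t$ in a set $\mathcal G$ of integers in $[1,n/2]$. Consider the event that exactly two entries of the sequence are non-zero, at a distance belonging to $\mathcal G$. It has probability $0$ for $(\xi_j)$, and at least $\frac n2\eps^2(1-\eps)^n\#\mathcal G$ for $(\xi_j^*)$. Therefore
\begin{equation}\label{eq:gap}
\Delta_n\ge c\,\#\mathcal G/n.
\end{equation}

\subsection{Growth of intervals}
Fix $\delta=x_K$ with $K\ge1$. Constants may now depend on $K$. For a point $e$ put
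$$j_t(e)=\I_{[\delta,1]}(f^te)/Df^t(e).$$
Since $Df\ge1$ everywhere and $Df\ge1+c$ on $[\delta,1]$, \emph{the non-zero terms of this sequence decrease geometrically}. If $j_t(e)\neq0$ and $e\in[w]$ with $|w|=t$, then $j_t(e)=\psi_w'(f^te)\le\Leb[w]/\delta$. So $j_t(e)\le Ct^{-\beta}$.

\begin{lemma}\label{lem:int}
Let $I\subset[\delta,1]$ be an interval and let $t\ge1$.
\begin{enumerate}
\item[(a)] $\mu(I\cap\{\sigma_I>t\})\le Ct^{-\beta}$. If $I\subset[w1]$, then $\mu(I\cap\{\sigma_I>|w|+t\})\le C\mu([w1])t^{-\beta}$.
\item[(b)] For $y\in[\delta,1]$,
$$L^t\I_{I\cap\{\sigma_I>t\}}(y)\le C\mu(I\cap\{t<\sigma_I\le t+K\})+C\sum_{e\in\partial I}j_t(e).$$
The term $j_t(e)$ can be omitted unless $\psi_w(y)\in I$, where $|w|=t$ and $e\in[w]$.
\item[(c)] Suppose that $I$ lies in a cylinder of length $s\geq1$, and that $J=f^sI\subset[\delta,1]$ has length $\gamma$. Then $\sigma_I\ge s$ and
$$\mu_I(\sigma_I>s+t)\le\frac{C}{\gamma t^\beta},\qquad\sum_{t\ge s}\sup_{[\delta,1]}L^t\I_{I\cap\{\sigma_I>t\}}\le\frac{C\mu(I)}\gamma.$$
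In particular, $T(I)\le s+C\gamma^{-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $t\ge K$. Let $x\in I$ have $\sigma_I(x)>t$, and choose $m$ with $t_m(x)\le t<t_{m+1}(x)$. The block $W_m(x)$ is not contained in $I$, so it equals $W_m(e)$ for an endpoint $e$. By Lemma~\ref{lem:dist}(c) and \eqref{eq:tail}, the set of such $x$ has measure at most
$$C\sum_{e\in\partial I}\ \sum_{m:\,t_m(e)\le t}\mu(W_m(e))\,(t-t_m(e)+1)^{-\beta}.$$
Split the sum at $t_m(e)=t/2$ and use \eqref{eq:blocks}. For the second claim, apply the first to $f^{|w|}I$ and use Lemma~\ref{lem:dist}(c).

(b) Let $y\in[0^k1]$, where $k<K$. The left side is the sum of $g_w(y)$ over the words of length $t$ for which $\psi_wy\in I\cap\{\sigma_I>t\}$. If $[w0^k1]\subset I$, then $t<\sigma_I\le t+K$ on this block, and $g_w(y)\le C\mu([w0^k1])$. These words give the first term. Otherwise $[w0^k1]$ contains an endpoint $e$ of $I$. Then $f^te\ge\delta$ and $g_w(y)\le Cg_w(f^te)\le Cj_t(e)$.

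(c) Since $I$ is a proper subinterval of its cylinder, $s\le\sigma_I\le s+\sigma_J\circ f^s$. By Lemma~\ref{lem:dist}(a), the image of $\mu_I$ under $f^s$ is comparable to $\mu_J$. So (a) gives the first estimate, and hence the bound on $T(I)$. An endpoint $e$ of $I$ satisfies either $f^se=0$ or $1/Df^s(e)\le C\mu(I)/\gamma$. Summing (b) over $t\ge s$ gives the second estimate.
\end{proof}

\section{Analysis of periodic points, the indifferent fixed point and its preimages}\label{sec:special}

We return to the sets $E$ and marks $\xi$ of Section~\ref{ss:clusters}. Constants may depend on $\z$ and $(r_n)$, and $n$ is large.

\begin{lemma}\label{lem:special}
Let $\z$ be periodic or a preimage of $0$. Then $E\subset[\delta,1]$ for a fixed $\delta>0$, and there is an admissible time with $S=O(1/n)$ and $\mu_E(\sigma>t)\le C(T/t)^\beta$ for all $t\ge1$. Moreover:
\begin{enumerate}
\item[(a)] if $\z\ne0$ has prime period $p$, then $T\sim p\log n/\log Df^p(\z)$, and $E\cap f^{-t}E=\emptyset$ for $1\le t\le c\log n$;
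\item[(b)] if $\z=0$, then $T\sim(2r)^{-\alpha}/(\alpha(1-\alpha))$ and $\mu(U)\sim\alpha\eps T$;
\item[(c)] if $f^j\z=1/2$, then $T\sim(4Df^j(\z)r)^{-\alpha}/(2\alpha(1-\alpha))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we partition $E$ into intervals $I$, on which $\xi$ is constant, and choose times $s_I$ with two properties:
\begin{itemize}
\item $I$ lies in a cylinder of length $s_I$, and $f^{s_I}I\subset[\delta,1]$ has length at least $c$;
\item $f^tI\cap E=\emptyset$ for $1\le t<s_I$.
\end{itemize}
We then put $\sigma=\sigma_I$ and $s=s_I$ on $I$. Lemma~\ref{lem:int}(c) gives $S=O(\eps)$ and $T=\int s\,d\mu_E+O(1)$. It also gives $\mu_E(\sigma>t)\le\mu_E(s>t/2)+Ct^{-\beta}$. So all the claims will follow from the distribution of $s$.

If $\z$ is periodic, let $\psi=\psi_w$ be the inverse branch of $f^p$ that fixes $\z$. For small $r$ we have $U\cap f^{-p}U=\psi U$. By invariance,
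\begin{equation}\label{eq:marks}
\mu(\xi>k)=\mu(\psi^kU)-\mu(\psi^{k+1}U)\qquad(k\ge0).
\end{equation}

(a) Put $\Lambda=Df^p(\z)$ and $\theta=1-1/\Lambda$. The function $g_w$ is Lipschitz near $\z$, and $g_w(\z)=1/\Lambda$. So $\mu(\psi^kU)=\Lambda^{-k}\mu(U)(1+O(r))$ uniformly in $k$, and
\begin{equation}\label{eq:geo}
\mu(\xi=k)=\theta^2(1-\theta)^{k-1}\mu(U)(1+O(r))\qquad(k\ge1).
\end{equation}
Fix a ball $B$ around $\z$, small enough that the sets $f^i\psi B$, $0<i<p$, are disjoint from $B$. Let $\ell$ be the largest integer with $U\subset\psi^\ell B$. By Lemma~\ref{lem:dist}(a), $\Lambda^{-\ell}\asymp r$.

The intervals $I$ are the sets $\psi_{w'}(I')$, where $w'\ne w$ has length $p$ and $I'$ is a component of $\psi^{k-1}U\sm\psi^kU$. On such an interval $\xi=k$, and we take $s_I=(k+\ell-1)p$. The map $f^{kp}$ sends $I$ onto a component of $U\sm\psi U$, whose length is comparable to $r$. Hence $f^{s_I}I\subset B$ has length at least $c$.

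If $x\in I$, then up to time $s_I+p$ the orbit of $x$ visits $U$ exactly at the times $p,2p,\dots,kp$. So it does not visit $E$ at the times $1,\dots,s_I$. By \eqref{eq:geo}, $s-p\ell$ has uniformly exponential tails. This proves (a).

(b) Here $E=\psi_1[0,r)$. Define $\ell$ by $x_{\ell+1}<r\le x_\ell$, so that $\ell\sim(2r)^{-\alpha}/\alpha$. Fix $K'\ge1$. On $I=\psi_1[\psi_0^kr,\psi_0^{k-1}r)$ we have $\xi=k$, and we take $s_I=k+\ell-K'$. The images $f^tI$, $1\le t\le s_I$, lie in $[0,x_{K'})$. The last one is $[\psi_0y,y)$ for some $y\in(x_{K'+1},x_{K'}]$. So the two properties hold.

Uniformly in $k\ge0$,
$$\mu_E(\xi>k)\sim\psi_0^k(r)/r\sim(1+k/\ell)^{-\beta}.$$
Therefore $\int\xi\,d\mu_E\sim\ell/(\beta-1)$ and $T\sim\ell/(1-\alpha)$. By \eqref{eq:marks}, $\mu(U)=\int\xi\,d\mu\sim\alpha\eps T$.

(c) Each half of $U$ carries asymptotically half of its measure. The map $f^j$ sends the right half onto $\psi_1[0,r')$, where $r'\sim2Df^j(\z)r$, with distortion tending to $1$. On this half we pull back the intervals from (b), taking $x_{K'}<\z/2$ and adding $j$ to their times.

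The map $f^{j+1}$ sends the left half onto an interval of length comparable to $r$ that ends at $1$. This interval doubles at each step. It reaches a fixed small size in $O(\log n)$ steps without meeting $U$. We take the left half as a single interval $I$. Now (c) follows from the computation in (b).
\end{proof}

Since $T=o(n)$, the tail bound in Lemma~\ref{lem:special} gives $\int\sigma\min\{1,\sigma/n\}\,d\mu_E=o(T)$. So Proposition~\ref{prop:exp} applies at all these points.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
We have $T\asymp n^\alpha$ in (a) and $T\asymp\log n$ in (b), so Proposition~\ref{prop:upper} gives the upper bounds. Also $\Delta_n\ge|\mu(\NN_n)-(1-\eps)^n|$. Hence Proposition~\ref{prop:exp} and \eqref{eq:Psi} give the lower bound in (a), and in (b) for $\alpha>1/2$. For $\alpha\le1/2$ use \eqref{eq:gap} and Lemma~\ref{lem:special}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}, except for the almost everywhere statement]
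If $\z$ is not periodic, then $\{M_n\le u_n\}=\NN_n$. If $\z$ is periodic, then $\{M_n\le u_n\}$ is the part of $\NN_{n-p}$ on which $U$ is not visited before time $p$. So $\mu(M_n\le u_n)=\mu(\NN_n)+O(1/n)$ whenever $\z\ne0$. Parts (b), (c) and (d) now follow from Proposition~\ref{prop:exp}, Lemma~\ref{lem:special} and \eqref{eq:Psi}.

For $\z=0$ we have $\mu(M_n\le u_n)=\mu(\NN_{n-1})-\mu(U\cap\NN_{n-1})$. The same results give
$$\mu(\NN_{n-1})=\e^{-\tau_n}\big(1-(\tau/\alpha+o(1))\mu(U)\big).$$
Up to a set of measure $O(1/n)$, $U$ is the union of the blocks $W=[0^k1]$ with $k>\ell$. Such a block does not meet $E\subset Y$ before time $k$. By \eqref{eq:cov} and \eqref{eq:oneblock},
$$|\mu(W\cap\NN_{n-1})-\mu(W)\mu(\NN_{n-2})|\le C\mu(W)\big(\min\{k/n,1\}+\omega_n\big).$$
By \eqref{eq:tail}, the sum of these errors is $O(\omega_n)=o(\mu(U))$. Hence $\mu(U\cap\NN_{n-1})\sim\e^{-\tau}\mu(U)$, and (a) follows.
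\end{proof}

\section{Analysis of non-periodic points}\label{sec:nonper}

In this section $E=U\subset[\delta,1]$, $\sigma=\sigma_U$, $T=T(U)$ and $S=S(U)$.

\subsection{Proof of Theorem~\ref{thm:main}(c)}
The upper bound is Proposition~\ref{prop:upper}. If $\z$ is a preimage of $0$, the lower bound follows from part (a) and Lemma~\ref{lem:special}, because $\sigma_U$ is the smallest admissible time. So assume that $\z$ is not a preimage of $0$.

Viewed on the circle, $f$ is $3$-Lipschitz and $\z$ is not periodic. Hence the least $p_n\ge1$ with $U\cap f^{-p_n}U\ne\emptyset$ tends to infinity. The function $b_t$ vanishes on $U$ for $1\le t<p_n$. So Lemma~\ref{lem:int}(b) gives
$$S\le\sum_{t\ge1}\sup_Ub_t\le C\eps+Cp_n^{1-\beta}\to0.$$
Lemma~\ref{lem:int}(a) gives $T\le Cn^\alpha$. Therefore $\Delta_n\to0$.

By Lemma~\ref{lem:ren}(a), $L^t\I_U\le C\eps+b_t$. Put $\kappa_t=\sup_UL^t\I_U$ and $N=\lfloor c_0/\eps\rfloor$. We fix $c_0\in(0,\tau)$ so small that, for large $n$,
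\begin{equation}\label{eq:kappa}
N\eps+\kappa\le\frac1{10},\qquad\text{where }\kappa=\sum_{t=1}^N\kappa_t.
\end{equation}
Note that $N\le n$ and $N\asymp n$.

\smallskip\noindent\emph{Step 1: $\Delta_n\ge c\log n/n$.}
Let $d$ be the distance on the circle. If $U\cap f^{-t}U\ne\emptyset$, then $d(f^t\z,\z)\le(3^t+1)r$. If this happens for both $t$ and $t+1$, then $0<d(f\z,\z)\le3^{t+2}r$. That is impossible for $t\le\frac12\log_3n$ and large $n$. So \eqref{eq:gap} applies with $\#\mathcal G\ge c\log n$.

\smallskip\noindent\emph{Step 2: $S\le C\Delta_n$.}
Let $s_t=\int b_t\,d\mu_U$, so that $s_t\le\mu_U(f^{-t}U)\le s_t+C\eps$. Let $\RR$ be the set of $t\ge1$ such that $j_t(e)>\eps$ for an endpoint $e$ of $U$. By the properties of $j_t$ and Lemma~\ref{lem:int}(b),
$$\#\RR\le C\log n,\qquad\RR\subset[1,N/2],\qquad\sum_{t\notin\RR}s_t\le C\eps.$$
For $0\le i<N/2$ and $t\in\RR$, let $F_{i,t}$ be the event that the first visit to $U$ is at time $i$ and that there is a visit at time $i+t$. For every $A\subset U$ we have $\mu(U\cap f^{-k}A)\le\kappa_k\mu(A)$. Hence, for $t<t'$ in $\RR$,
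$$\mu(F_{i,t})\ge(1-\kappa)\eps s_t,\qquad\mu(F_{i,t}\cap F_{i,t'})\le\kappa_t\,\eps\,(s_{t'-t}+C\eps).$$
By Bonferroni's inequality, $\mu(\bigcup_tF_{i,t})\ge\eps((1-2\kappa)S-C\eps\log n)$. These unions are disjoint for different $i$. So, with probability at least $cS-C\log n/n$, there are two visits before time $N$ at a distance in $\RR$. For the independent process this probability is at most $N\eps^2\#\RR\le C\log n/n$. Step 1 now gives the claim.

\smallskip\noindent\emph{Step 3: $\sum_{1\le t\le N/2}|a_t|\le C\Delta_n+o(\omega_n)$.}
Define $G$ on $\{0,1\}^N$ to be $\sgn a_t$ if there are exactly two ones, at distance $t$, and to be $0$ otherwise. The second difference defining $D^1_{i,t}(x)$ has modulus at most $4$. It equals $\sgn a_t$ if $\xi_0^*=\dots=\xi_{i-1}^*=0$ and $x$ does not return to $U$ by time $N$. By \eqref{eq:kappa},
$$\Big|\int D^1_{i,t}\,d\mu_U-\sgn a_t\Big|\le5(N\eps+\kappa)\le\frac12.$$
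So \eqref{eq:id}, \eqref{eq:abd} and \eqref{eq:abd2} give
$$2\Delta_n\ge\frac\eps2\sum_{t=1}^{N-1}(N-t)|a_t|-4N\eps\,(S+o(\omega_n)).$$
The claim follows from Step 2.

\smallskip\noindent\emph{Step 4: conclusion.}
If $\alpha\le1/2$, then $\omega_n\le C\Delta_n$ by Step 1. Suppose that $\alpha>1/2$. The point $\z$ is interior to each of its blocks $W_m(\z)$, and their measures tend to $0$. So the second part of Lemma~\ref{lem:int}(a) gives $\mu_U(\sigma>N/4)=o(n^{1-\beta})$. As $v$ is decreasing, it follows that $a_t\ge\eps v_t/2$ for $N/4\le t\le N/2$. Step 3 then gives $\omega_n\le C\Delta_n$ in this case too.

Finally, Lemma~\ref{lem:int}(a) gives $\sum_{t>N/2}\mu_U(\sigma>t)\le Cn^{2-\beta}\le Cn\omega_n$. Hence
$$\sum_{1\le t\le N/2}|a_t|\ge\eps\Big(\sum_{1\le t\le N/2}\mu_U(\sigma>t)-\sum_{s\le N}v_s\Big)\ge\eps T-C\omega_n.$$
By Step 3, $T/n\le C\Delta_n$. This completes the proof.\qed

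\subsection{Typical points}
We may fix $\delta$ and consider $\z>2\delta$. By the ergodic theorem, $t_m(\z)\le Cm$ for almost every $\z$ and all large $m$.

\begin{lemma}\label{lem:ae}
For almost every $\z$ and every $\eta>0$,
$$S=O\big(n^{-1}(\log n)^{1+\eta}\big),\qquad T=O\big(\log n+(\log n)^{\alpha(2+\eta)}\big),\qquad\limsup_{n\to\infty}\frac{nS}{\log n}=\infty.$$
\end{lemma}

\begin{proof}
\emph{Upper bound for $S$.} If $\psi_wU$ meets $U$, then $|\psi_w\z-\z|\le2r$. So Lemma~\ref{lem:int}(b) and the geometric decay of $j_t$ give
$$S\le C\eps+C\sup\{\psi_w'(1):|w|\ge1,\ |\psi_w\z-\z|\le2r\}.$$
For a non-empty word $w$ we have $\psi_w'\le1-c$ on $[\delta,1]$. Hence the points $\z\ge\delta$ with $|\psi_w\z-\z|\le2r$ form a set of length at most $Cr$.

By Lemma~\ref{lem:dist}(b), distinct blocks whose lengths lie in the same range $[2^{-i-1},2^{-i})$ are disjoint. Also $\Leb[w1]\ge\psi_w'(1)/2$. So at most $C/y$ words have $\psi_w'(1)\ge y$. For $r=2^{-k}$, the supremum above therefore exceeds $k^{1+\eta}2^{-k}$ only on a set of length at most $Ck^{-1-\eta}$. Apply the Borel--Cantelli lemma, and use that the supremum is monotone in $r$.

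\emph{Upper bound for $T$.} Let $\mathcal B$ be the set of endpoints of the blocks $[10^k1]$. Since $x_k\le C/k$, the $y$-neighbourhood of $\mathcal B$ has length at most $C\sqrt y$. By Lemma~\ref{lem:dist}(c) and Borel--Cantelli, almost every $\z$ satisfies $\operatorname{dist}(f^{t_m}\z,\mathcal B)\ge m^{-2-\eta}$ for large $m$.

Let $m$ be the largest integer with $U\subset W_m(\z)$. Then $m\to\infty$ and $m\le C\log n$. The interval $f^{t_m}U\subset Y$ meets $\mathcal B$, so its length is at least $m^{-2-\eta}$. Lemma~\ref{lem:int}(c) gives the bound on $T$.

\emph{Lower bound for $S$.} We first show that $\liminf_tt|f^t\z-\z|=0$ almost everywhere. For large $i$ let $m_i=\lceil4i\log i\rceil$ and $\gamma_i=1/(i\log i\log\log i)$. Given a block $W=[w1]$ of order $m_i$, let $B_W$ be the union of the blocks of order $m_{i+1}-m_i$ contained in the $\gamma_i$-neighbourhood of $W$. These blocks have length at most $\gamma_i/4$, so $\Leb B_W\ge\gamma_i/2$.

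The event $\bigcup_W(W\cap f^{-|w|-1}B_W)$ is a union of blocks of order $m_{i+1}$. By Lemma~\ref{lem:dist}(a), its conditional Lebesgue measure on each $W$ is at least $c\gamma_i$. Since $\sum\gamma_i=\infty$, L\'evy's conditional Borel--Cantelli lemma shows that almost every $\z$ lies in infinitely many of these events. For such $i$ and $t=t_{m_i}(\z)+1$, we have $t|f^t\z-\z|\le C/\log\log i$.

Now fix $\eta'>0$, and take a large $t$ with $|f^t\z-\z|\le\eta'/t$. Let $\z\in[w]$ with $|w|=t$, and put $D=\psi_w'(\z)$. Then $3^{-t}\le D\le Ct^{-\beta}$ and $|\psi_w\z-\z|\le2D\eta'/t$. Choose $n$ with $4D\eta'/t\le r_n\le CD\eta'/t$. Then $\psi_wU\subset U$ and $\log n\le Ct$. Consequently
$$S\ge\mu_U(f^{-t}U)-C\eps\ge cD-C\eps\ge\frac1n\Big(\frac{c\log n}{\eta'}-C\Big),$$
with constants independent of $\eta'$. Since $\eta'$ is arbitrary, the last claim follows.
\end{proof}

Theorem~\ref{thm:main}(d) follows from Lemma~\ref{lem:ae} and Theorem~\ref{thm:main}(c). If $\alpha>1/2$, the lemma gives $T/n+S=o(\omega_n)$. So Proposition~\ref{prop:exp} applies, and it yields the remaining part of Theorem~\ref{thm:second}(c).

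\section{Arbitrary intervals}\label{sec:unif}

We prove Theorem~\ref{thm:unif}. Constants depend only on $\alpha$ and $\tau$. Let $a<b$ be the endpoints of $U$. We may assume that $\lambda$ is small, since otherwise we can take $\K_j=\emptyset$. We use Kac's formula in the form
\begin{equation}\label{eq:kac}
\int_YR\,d\mu=1,\qquad\int_Y\sum_{j<R}\I_B\circ f^j\,d\mu=\mu(B).
\end{equation}

Let $M=\lceil2\log_2(1/\lambda)\rceil$, and let $U'$ be the union of the blocks of order $M$ contained in $U$. This is an interval, and $\mu(U\sm U')\le2\lambda^2$ by Lemma~\ref{lem:dist}(b). Replacing $U$ by $U'$ changes the visits in a window of length $n$ with probability at most $2\tau\lambda$.

Let $\Sigma$ be the set of finite subsets of $\N_0$, with $\emptyset$ in the role of $0$. We construct an integer $q$, a function $\xi$ with values in $\Sigma$, and an admissible time $\sigma\ge\max\xi$, such that
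\begin{equation}\label{eq:goal}
\eps\le\lambda,\qquad\eps T\le C\lambda^{1-\alpha},\qquad\eps S\le C\lambda^{2-\alpha},
\end{equation}
and such that, outside a set of measure $C\lambda^{1-\alpha}$,
\begin{equation}\label{eq:recon}
\{0\le j<n:f^{q+j}x\in U'\}=[0,n)\cap\bigcup_{j\ge0}\big(j+\xi(f^jx)\big).
\end{equation}
Since $n\omega_n\le Cn^\alpha$, Proposition~\ref{prop:upper} then gives $\Delta_n\le C\lambda^{1-\alpha}$. By stationarity, the upper bound in the theorem follows with $\K_j=\xi_j^*$.

\subsection{The case $a\le\psi_0b$}
Here $\lambda=\mu([\psi_0b,b))=\mu(\psi_1[0,b))\asymp b$. Take $q=1$ and $E=f^{-1}U'\sm U'$. On $E$, let $\xi=\{0,\dots,k-1\}$, where $k$ is the number of consecutive visits to $U'$ starting at time $1$. Then $\eps=\mu(U'\sm f^{-1}U')\le\lambda$. The identity \eqref{eq:recon} holds unless $x\in U'$, and $\mu([0,b))\le C\lambda^{1-\alpha}$ by \eqref{eq:tail}.

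Let $\sigma$ be the time of the $M$-th visit to $Y$ at positive times. The run of visits ends before time $R$, so $\sigma$ is admissible.

Define $\ell$ by $x_{\ell+1}<b\le x_\ell$, so that $\ell\asymp\lambda^{-\alpha}$. The set $E$ is covered by the blocks $[10^k1]$ with $k\ge\ell$, together with at most two blocks $[0^k1]$ with $k\ge\ell$. Their total measure is at most $C\lambda$, and the integral of $R$ over them is at most $C\lambda^{1-\alpha}$.

An orbit starting in $E$ does not return to $E$ before time $R$. By Lemma~\ref{lem:dist}(c) and \eqref{eq:kac}, each of the next $M-1$ excursions adds at most $C\lambda$ to $\eps T$, and at most $C\lambda^2$ to $\eps S$. This proves \eqref{eq:goal}.

\subsection{The case $a>\psi_0b$}
Here $b\le2a$ and $\lambda=\mu(U)\le\mu([\psi_0b,b))\le Ca$. Also $(\rho+1)^{-\beta}\asymp a$ on $U$. So we can choose an integer $q\asymp\lambda^{-\alpha}$ with $q\ge\sup_U\rho$. Put $N=2q+M$. We claim that
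\begin{equation}\label{eq:claim}
\int_Ut_N\,d\mu\le C\lambda^{1-\alpha},\qquad\int_U\#\{q<t<t_N:f^tx\in U\}\,d\mu\le C\lambda^{2-\alpha}.
\end{equation}

Since $t_1\le q$ on $U$, it suffices to add up the contributions of the excursions $m<N$. A block of order $m$ that meets $U$ either lies in $U$ or equals $W_m(e)$ for an endpoint $e$. By Lemma~\ref{lem:dist}(c) and \eqref{eq:kac}, the blocks inside $U$ contribute at most $CN\lambda$ to the first integral and $CN\lambda^2$ to the second. These bounds suffice, because $N\le C\lambda^{-\alpha}$.

A block $W=W_m(e)$ contributes to the first integral at most
$$\sum_{j\ge0}\min\{\lambda,C\mu(W)(j+1)^{-\beta}\}\le C\lambda^{1-\alpha}\mu(W)^\alpha.$$
This is summable over $m$, since $\mu(W_m(e))\le2^{-m}$.

In the second integral, the blocks with $t_m(e)\ge q/2$ contribute at most $Cq^{-\beta}\lambda\le C\lambda^2$, by \eqref{eq:blocks} and \eqref{eq:kac}. For the other blocks, only the visits at least $q/2$ steps into the excursion count. By \eqref{eq:age},
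$$\int_Y\sum_{q/2\le j<R}\I_U\circ f^j\,d\mu\le\sum_{j\ge q/2}\int_Ug_{10^{j-1}}\,d\mu\le\frac{C\lambda}{aq^\beta}\le\frac{C\lambda^2}a.$$
As $\sum_m\mu(W_m(e))\le Ca$, these blocks also contribute at most $C\lambda^2$. This proves \eqref{eq:claim}.

Let $E$ be the set of points whose first visit to $U'$, at a time $\ge0$, occurs at time $q$. On $E$, let $\xi(x)=\{0\le j\le q:f^{q+j}x\in U'\}$. Clearly $\eps\le\lambda$. Let $\sigma$ be the time of the $M$-th visit to $Y$ at times $\ge2q$. This time is admissible.

For $x\in E$, the point $y=f^qx$ lies in $U$, and $\sigma(x)\le q+t_{q+M}(y)\le t_N(y)$. If $t\ge1$ and $f^tx\in E$, then $t>q$ and $f^ty\in U$. So \eqref{eq:claim} gives \eqref{eq:goal}.

Finally, \eqref{eq:recon} holds unless $U'$ is visited before time $q$, or two visits occur at a distance in $(q,2q]$ with the first one before time $n+q$. Since $t_N>2q$, \eqref{eq:claim} bounds the probability of this by $q\lambda+C(n+q)\lambda^{2-\alpha}\le C\lambda^{1-\alpha}$.

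\subsection{Optimality}
Take $U=[1/2,1/2+r)$ and $n=\lfloor\tau/\lambda\rfloor$, where $\lambda=\mu(U)\asymp r$. This interval is the set $E$ of Lemma~\ref{lem:special}(b). So the probability of no visit tends to $\e^{-\tau}$, and two visits are never within distance $c\lambda^{-\alpha}$ of each other.

Let $\K_j$ be any sets as in the theorem. If $\p(\K_0\ne\emptyset)\le\lambda/2$, then the probabilities of no visit for the two processes differ by a positive constant. Otherwise, with probability at least $c\lambda^{1-\alpha}$, there are $i<j<n$ with $j-i\le c\lambda^{-\alpha}$ such that $\K_i$ and $\K_j$ are both non-empty. In either case the distance is at least $c\lambda^{1-\alpha}$. This completes the proof of Theorem~\ref{thm:unif}.\qed

\end{document}
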